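\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}

\title{A short proof for the Tur\'an number of Berge paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k>r$ and $n=pk+q$ with $0\le q<k$. Cheng, Gerbner, Hama Karim, Miao and Zhou [\textit{arXiv:2602.17946}] proved that the largest $n$-vertex $r$-uniform hypergraph without a Berge path of length $k$ has $p\binom{k}{r}+\binom{q}{r}$ hyperedges. We give a short proof of this theorem that uses only classical facts about bipartite matchings. For $k>r+1$, a single argument handles every $r\ge 2$ and every remainder $q$: an excess of hyperedges outside a longest path forces an equally large deficit inside it.
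\end{abstract}

{\noindent{\bf Keywords}: Tur\'an number, Berge path, matching}

{\noindent{\bf AMS subject classifications:} 05C35, 05C65}

\section{Introduction}

Throughout, $r\ge 2$. An \textit{$r$-graph} $\cH$ is a set of $r$-element subsets, called \textit{hyperedges}, of a finite vertex set. We write $e(\cH)$ for the number of hyperedges and $N(S)$ for the set of hyperedges that meet a vertex set $S$. Erd\H{o}s and Gallai \cite{EG} bounded the number of edges in a graph with no path of length $k$, and Faudree and Schelp \cite{FS} found the exact maximum for every number of vertices. Gy\H{o}ri, Katona and Lemons \cite{GKL} extended the problem to hypergraphs, using the following notion.

\begin{defin}
A Berge path of length $k$, or Berge-$P_k$, is a sequence $v_0,e_1,v_1,\dots,e_k,v_k$ of distinct vertices and distinct hyperedges with $v_{i-1},v_i\in e_i$ for all $i$. A Berge cycle of length $k\ge2$ is defined in the same way, except that $v_k=v_0$.
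\end{defin}

The listed vertices and hyperedges are called \textit{defining}. The \textit{Tur\'an number} $\ex_r(n,\textup{Berge-}P_k)$ is the largest size of an $n$-vertex $r$-graph with no Berge-$P_k$. For $k>r$, it is at most $\frac nk\binom kr$ by \cite{GKL} and by Davoodi, Gy\H{o}ri, Methuku and Tompkins \cite{DGMT}. For $k\le r$, its exact value is due to Gy\H{o}ri, Lemons, Salia and Zamora \cite{GLSZ}. The exact value for $k>r$ was found recently.

\begin{thm}[Cheng, Gerbner, Hama Karim, Miao and Zhou \cite{CGHMZ}]\label{main}
If $k\ge r+1$ and $n=pk+q$ with $0\le q<k$, then
\[\ex_r(n,\textup{Berge-}P_k)=f_k(n):=p\binom kr+\binom qr.\]
\end{thm}

The proof in \cite{CGHMZ} builds on the results of \cite{DGMT,GKL,GLSZ}, on the clique theorem of Chakraborti and Chen \cite{CC}, and on a theorem of Kostochka, Luo and McCourt \cite{KLM} about hamiltonian-connected hypergraphs. It treats large and small remainders by different methods, and several small values of the parameters individually. Exact results for connected $r$-graphs have since been obtained by Zhao, Gerbner and Zhou \cite{ZGZ} and by Li and Luo \cite{LL}, but they assume that $n$ is large.

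We prove Theorem \ref{main} without using any of these results. The proof includes the case $r=2$, which is the formula of Faudree and Schelp.

The lower bound comes from $p$ complete $r$-graphs on $k$ vertices and one on $q$ vertices, all disjoint. For the upper bound, suppose that the theorem fails for some $r$. Choose a Berge-$P_k$-free $r$-graph $\cH$ with $n$ vertices, $k\ge r+1$ and $e(\cH)>f_k(n)$, first with $n$ smallest and then with $k$ smallest. We keep $\cH$, $n$ and $k$ fixed from now on.

\begin{lemma}\label{minimal}
\textbf{(i)} Every nonempty vertex set $S$ satisfies $|N(S)|>f_k(n)-f_k(n-|S|)\ge f_k(|S|)$.

\textbf{(ii)} $\cH$ is connected and $n>k$.

\textbf{(iii)} If $k>r+1$, then $\cH$ contains a Berge path with $k$ defining vertices.
\end{lemma}

\begin{proof}[\bf Proof]
For $0<x\le y$ we have $\binom xr+\binom yr\le\binom{x-1}r+\binom{y+1}r$. Hence $f_k(x)$ is the maximum of $\sum_i\binom{x_i}r$ over the partitions of $x$ into parts $x_i\le k$. It follows that $f_k(x)+f_k(y)\le f_k(x+y)$ and $f_{k-1}(x)\le f_k(x)$.

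By the minimality of $n$, at most $f_k(n-|S|)$ hyperedges avoid $S$, which gives \textbf{(i)}. If $\cH$ were disconnected, then the vertex set of a component would violate \textbf{(i)}, again by minimality. If $n\le k$, then $e(\cH)\le\binom nr=f_k(n)$. This gives \textbf{(ii)}. If \textbf{(iii)} failed, then $\cH$ would be a counterexample for $k-1$.
\end{proof}

We reach a contradiction for $k=r+1$ in Section \ref{smallk}, and for $k>r+1$ in Section \ref{bigk}. Each section begins with the sources of the ideas it borrows.

\section{Proof of Theorem \ref{main} for $k=r+1$}\label{smallk}

This section is a shortened form of the rotation argument in \cite[Section 2]{CGHMZ}, which in turn follows \cite{GLSZ}. The three lemmas below have counterparts there. We apply them to a longest path of any length and finish differently, so that no earlier Tur\'an-type theorem is needed.

Let $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ be a longest Berge path, so $1\le\ell\le r$, and let $\cF=\{e_1,\dots,e_\ell\}$. A vertex is \textit{terminal} if it is an endpoint of some Berge path whose set of defining hyperedges is $\cF$. Let $T$ be the set of terminal vertices.

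\begin{lemma}\label{ends}
$N(T)\subseteq\cF$.
\end{lemma}

\begin{proof}[\bf Proof]
Every terminal vertex can play the role of $v_0$, so suppose that $v_0\in h\notin\cF$. As the path cannot be extended, $h\subseteq U:=\{v_0,\dots,v_\ell\}$. If $v_\ell\in h$, then $U$ is the defining vertex set of a Berge cycle. By Lemma \ref{minimal}\,\textbf{(ii)}, some hyperedge $g$ meets $U$ and contains a vertex $w\notin U$. Start with $w,g$ and go around the cycle, opening it at $g$ if $g$ is one of its defining hyperedges. This gives a longer Berge path, which is impossible.

Thus $h\subseteq U\setminus\{v_\ell\}$, and $\ell\le r$ forces $h=U\setminus\{v_\ell\}$. In particular, $h$ can replace $e_1$ in the path. The same argument for the new path gives $e_1=U\setminus\{v_\ell\}=h$, a contradiction.
\end{proof}

\begin{lemma}\label{nocycle}
We have $\ell\ge2$, and $\cF$ is not the set of defining hyperedges of a Berge cycle.
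\end{lemma}

\begin{proof}[\bf Proof]
Suppose otherwise. We claim that every vertex covered by $\cF$ is terminal. This is clear if $\ell=1$. In the other case, let $Y$ be the set of the $\ell\le r$ defining vertices of the cycle. If $e\in\cF$ joins $y$ and $y'$ on the cycle and $w\in e\setminus Y$, then we can start with $w,e$ and go around the cycle in either direction. So $w$, $y$ and $y'$ are terminal. At most one member of $\cF$ is contained in $Y$, while each $y\in Y$ lies between two members of $\cF$ on the cycle. The claim follows.

By Lemma \ref{ends} and connectivity, $\cF$ contains every hyperedge of $\cH$. This contradicts $e(\cH)>f_k(n)\ge r+1$.
\end{proof}

\begin{lemma}\label{many}
We have $|T|\ge r$. If $|T|=r$, then $v_0$ lies in only one hyperedge.
\end{lemma}

\begin{proof}[\bf Proof]
Let $Z=\{v_1,\dots,v_{\ell-1}\}$ and $e_i^*=e_i\setminus Z$. These sets $e_i^*$ are nonempty, since $|Z|<r$. Let $I=\{i:v_i\in e_1\cap Z\}$, so $1\in I$. For $i\in I$, $w\in e_i^*$ and $w'\in e_\ell^*$, consider the sequence
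\begin{equation}\label{rot}
w,e_i,v_{i-1},\dots,v_1,e_1,v_i,e_{i+1},\dots,v_{\ell-1},e_\ell,w',
\end{equation}
which begins with $w,e_1,v_1$ if $i=1$. Lemma \ref{nocycle} gives $w\ne w'$, so this is a Berge path. Hence $e_i^*$ and $e_\ell^*$ are disjoint subsets of $T$.

Now let $j\in I\setminus\{1\}$. If $e_j^*$ is disjoint from $e_i^*$ for all $i\in I$ with $i<j$, then we assign to $j$ any vertex of $e_j^*$. Otherwise, there is a vertex $w\in e_i^*\cap e_j^*$ for such an $i$, and
\[v_{j-1},e_{j-1},\dots,v_i,e_1,v_1,\dots,e_i,w,e_j,v_j,\dots,e_\ell,v_\ell\]
is a Berge path (for $i=1$, go from $e_1$ directly to $w$). In this case we assign $v_{j-1}$ to $j$. The assigned vertices are terminal, distinct, and outside $e_1^*\cup e_\ell^*$. Therefore,
\[|T|\ge|e_1^*|+(|I|-1)+|e_\ell^*|=r-1+|e_\ell^*|\ge r.\]

If $|T|=r$, then $e_\ell=Z\cup\{v_\ell\}$. This reasoning applies to either end of any Berge path whose set of defining hyperedges is $\cF$. So $Z\subseteq e_1$ and $I=\{1,\dots,\ell-1\}$, and then \eqref{rot} shows that every $e_i$ consists of $Z$ and one more vertex. Thus $e_1$ is the only member of $\cF$ that contains $v_0$, and Lemma \ref{ends} completes the proof.
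\end{proof}

\begin{proof}[\bf Proof of the case $k=r+1$ of Theorem \ref{main}]
We find a set that violates Lemma \ref{minimal}\,\textbf{(i)}. Recall that $|N(T)|\le r$. If $|T|\ge r+1$, then $f_k(|T|)\ge r+1$ and we take $T$. Otherwise $|T|=r$. If $q<r$, then $f_k(n)-f_k(n-r)=r+1-\binom{q+1}r\ge r$, and we again take $T$. If $q=r$, then $f_k(n)-f_k(n-1)=1$, and we take $\{v_0\}$.
\end{proof}

\section{Proof of Theorem \ref{main} for $k>r+1$}\label{bigk}

Let $v_1,\dots,v_k$ be the defining vertices of a Berge path, in order, and let $U=\{v_1,\dots,v_k\}$. No Berge path has more defining vertices. We bound the hyperedges inside $U$ in Lemma \ref{inside}, and compare them with the hyperedges outside $U$ in Lemma \ref{outside}, which is the main step.

Matching hyperedges to pairs of vertices, as in Lemma \ref{inside}, is the method of F\"uredi, Kostochka and Luo \cite{FKL} and of Gerbner, Methuku and Palmer \cite{GMP}. Giving each vertex its own hyperedges, as in Lemma \ref{outside}, was used for Berge trees in \cite{GMP}. Li and Luo \cite{LL} make a similar division into inside and outside along a longest Berge cycle, and our estimate $k\ge 2a+1$ below is a path version of a spacing lemma of theirs.

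We need Hall's marriage theorem and two other classical facts. By K\H{o}nig's theorem that a largest matching and a smallest vertex cover have equal size, a bipartite graph with $E$ edges and all degrees at most $\Delta$ has a matching of size at least $E/\Delta$. The second fact is the following.

\begin{lemma}[Mendelsohn and Dulmage \cite{MD}]\label{md}
Let $M_1$ and $M_2$ be matchings in a bipartite graph with parts $V_1$ and $V_2$. Then some matching covers all the vertices of $V_1$ covered by $M_1$ and all the vertices of $V_2$ covered by $M_2$.
\end{lemma}

Put
\[\lambda=\binom kr\Big/\binom k2=\binom{k-2}{r-2}\Big/\binom r2.\]
Since $2\le r\le k-2$, we have $\lambda\ge1$.

\begin{lemma}\label{inside}
There are a graph $G$ on $U$ containing the path $v_1v_2\dots v_k$ and a set $\cI$ of at most $\lambda e(G)$ hyperedges with the following properties. Every hyperedge contained in $U$ belongs to $\cI$, and the edges of $G$ can be assigned distinct members of $\cI$ that contain them.
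\end{lemma}

\begin{proof}[\bf Proof]
Form a bipartite graph by joining each hyperedge to the pairs of $U$ that it contains. Let $\cE$ be the set of hyperedges contained in $U$. The subgraph spanned by $\cE$ and the pairs has $\binom r2|\cE|$ edges, and its degrees are at most $\lambda\binom r2$. So it has a matching $M_1$ of size $\nu\ge|\cE|/\lambda$. Our Berge path gives a matching $M_2$ that covers the pairs $v_iv_{i+1}$.

By Lemma \ref{md}, some matching $M$ covers the hyperedges of $M_1$ and the pairs of $M_2$. Let $G$ consist of the pairs covered by $M$, and let $\cI$ consist of $\cE$ and the hyperedges covered by $M$. Then $e(G)=|M|\ge\nu$, and
\[|\cI|\le e(G)+|\cE|-\nu\le e(G)+(\lambda-1)\nu\le\lambda e(G).\qedhere\]
\end{proof}

Let $\mu$ be the number of non-edges of $G$. Then
\begin{equation}\label{in}
|\cI|\le\binom kr-\lambda\mu.
\end{equation}
Delete the hyperedges of $\cI$ from $\cH$, and keep only the components that meet $U$. Let $\cO$ be the set of their hyperedges, let $W$ be the set of their vertices outside $U$, and let $m=|W|$. Every member of $\cO$ meets $W$, and $N(U\cup W)\subseteq\cI\cup\cO$.

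Consider a Berge path whose defining hyperedges are in $\cO$. We call it a \textit{tail at $v_j$} if it starts at $v_j$ and its other defining vertices are in $W$. We call it a \textit{detour} if it has length at least two, its endpoints are in $U$, and its other defining vertices are in $W$. Since $\cI$ and $\cO$ are disjoint, any path made of edges of $G$ and a tail or a detour is a Berge path in $\cH$.

\begin{lemma}\label{tails}
\textbf{(i)} If there is a tail of length $t\ge 1$ at $v_j$, then $t<j\le k-t$, and $v_\alpha v_{j+\beta}$ is a non-edge of $G$ whenever $\alpha,\beta\ge1$ and $\alpha+\beta\le t+1$.

\textbf{(ii)} If a detour joins $v_x$ and $v_y$, then $|x-y|\ge2$ and $v_{x+1}v_{y+1}$ is a non-edge of $G$.

\textbf{(iii)} If $m>0$, then $\mu\ge k-2$.
\end{lemma}

\begin{proof}[\bf Proof]
For \textbf{(i)}, attach the tail to $v_j\dots v_k$ and to $v_j\dots v_1$. This gives $t+k-j+1\le k$ and $t+j\le k$. If $v_\alpha v_{j+\beta}$ were an edge, then attaching the tail to $v_jv_{j-1}\dots v_\alpha v_{j+\beta}\dots v_k$ would give a Berge path with $k+t+2-\alpha-\beta>k$ defining vertices.

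For \textbf{(ii)}, let $x<y$, and note that $y<k$ by \textbf{(i)}. If $y=x+1$, then inserting the detour lengthens the path. If $v_{x+1}v_{y+1}$ is an edge, then we obtain a longer path from $v_1\dots v_x$, the detour, and $v_yv_{y-1}\dots v_{x+1}v_{y+1}\dots v_k$.

For \textbf{(iii)}, there is a tail of length one, so $G$ has no Hamiltonian cycle. Hence $v_1v_k$ is a non-edge, and so is at least one of $v_1v_{i+1}$ and $v_iv_k$ for each $2\le i\le k-2$.
\end{proof}

\begin{lemma}\label{outside}
If $a\ge r$ is an integer and $|\cO|>m\binom{a-1}{r-1}$, then $k\ge2a+1$ and $\mu\ge\binom{a+1}2$.
\end{lemma}

\begin{proof}[\bf Proof]
If there is a tail of length $a$, then both statements follow from Lemma \ref{tails}\,\textbf{(i)}. So assume that all tails are shorter than $a$. Let $D=\binom{a-1}{r-1}$. Note that $D$ hyperedges with a common vertex cover at least $a$ vertices.

Take a minimal set $X\subseteq W$ such that more than $D|X|$ members of $\cO$ lie in $U\cup X$. By minimality, each nonempty $Y\subseteq X$ meets more than $D|Y|$ of these members. By Hall's theorem, we can give each vertex of $X$ exactly $D$ of them that contain it, with no hyperedge given twice. At least one hyperedge is left over. We give it to one of its vertices $u^*\in X$, so $u^*$ \textit{owns} $D+1$ hyperedges and the other vertices of $X$ own $D$ each.

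Grow a Berge path from $u^*$ in both directions as follows. If an endpoint owns an unused hyperedge that contains a vertex of $X$ not yet on the path, extend the path by this hyperedge and this vertex. When this is no longer possible, let $u_1,\dots,u_t$ be the defining vertices in order, where $t=1$ is allowed. Let $\cA$ and $\cB$ be the sets of unused hyperedges owned by $u_1$ and by $u_t$. An endpoint other than $u^*$ has used none of its hyperedges, and $u^*$ has used at most one if it is an endpoint. Thus $|\cA|,|\cB|\ge D$. As the process has stopped, all members of $\cA\cup\cB$ lie in $U\cup\{u_1,\dots,u_t\}$.

\begin{clm}
$t<a$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Suppose that $t\ge a$. A member of $\cA$ meeting $U$ would give a tail of length $t$. So $\cA$ covers at least $a$ of the vertices $u_1,\dots,u_t$, and one of its members closes a Berge cycle on $u_1,\dots,u_i$ for some $i\ge a$. Take a shortest Berge path in $\cO$ from $U$ to $\{u_1,\dots,u_i\}$. Only its last hyperedge can be a defining hyperedge of the cycle. Continue around the cycle, opening it at that hyperedge if necessary. This gives a tail of length at least $a$, a contradiction.
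\end{proof}

Let $s=a-t\ge1$.

\begin{clm}
There are distinct $s$-element sets $A,B\subseteq\{1,\dots,k\}$ such that there is a tail of length $t$ at $v_x$ for each $x\in A\cup B$, and a detour joins $v_x$ and $v_y$ whenever $x\in A$, $y\in B$ and $x\ne y$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
It suffices to find sets with these tails and detours such that $|A|,|B|\ge s$ and $|A\cup B|>s$, as we can then pass to distinct $s$-element subsets. All our tails and detours will pass through $u_1,\dots,u_t$.

If $t\ge2$, then $\cA$ and $\cB$ are disjoint. Let $A$ and $B$ be the sets of indices of the vertices of $U$ covered by $\cA$ and by $\cB$. The tails and detours exist, and $|A|,|B|\ge a-t=s$. If $|A\cup B|=s$, then all members of $\cA\cup\cB$ lie in one $a$-element set. Then $\cA$ consists of all its $r$-subsets containing $u_1$, and $\cB$ of all those containing $u_t$. Some $r$-subset contains both, contradicting disjointness.

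If $t=1$, then $|\cA|=D+1$, so $\cA$ covers at least $a=s+1$ vertices of $U$. For $r=2$, let both $A$ and $B$ be the set of their indices. For $r\ge3$, we split $\cA$ into two parts that each cover at least $a-1$ vertices of $U$, and take the two corresponding index sets. To do so, select members of $\cA$ one at a time, each covering a new vertex of $U$, until at least $a-1$ vertices of $U$ are covered. This uses at most $a-r+1\le\binom{a-2}{r-2}$ members. More than $D-\binom{a-2}{r-2}=\binom{a-2}{r-1}$ members remain, so they also cover at least $a-1$ vertices of $U$.
\end{proof}

We now bound $k$. By Lemma \ref{tails}, we have $A\cup B\subseteq\{t+1,\dots,k-t\}$, and no element of $A$ differs by one from an element of $B$. So $A^+=\{x+1:x\in A\}$ is disjoint from $B$. Let $y=\min(A\setminus B)$ and $z=\max(B\setminus A)$. If $y-1$ were in $A$, then it would be in $B$ by the choice of $y$, which is impossible as $y\in A$. Hence $y\notin A^+\cup B$. In the same way $z+1\notin A^+\cup B$, and also $y\ne z+1$. We have found $2s+2$ distinct numbers in $\{t+1,\dots,k-t+1\}$, so $k\ge2s+2t+1=2a+1$.

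It remains to count non-edges. Let $j=\max(A\cup B)$ and $1\le\alpha\le t$. By Lemma \ref{tails}\,\textbf{(i)}, $v_\alpha$ is not adjacent to $v_{x+1}$ for any of the at least $s$ indices $x\in(A\cup B)\setminus\{j\}$, nor to any of $v_{j+1},\dots,v_{j+t+1-\alpha}$. These are at least $a+1-\alpha$ vertices, all with index larger than $t$. So at least $a+(a-1)+\dots+(s+1)$ non-edges meet $\{v_1,\dots,v_t\}$.

By Lemma \ref{tails}\,\textbf{(ii)}, each unordered pair $\{x,y\}$ with $x\in A$, $y\in B$ and $x\ne y$ gives a non-edge $v_{x+1}v_{y+1}$ that avoids $\{v_1,\dots,v_t\}$. With $c=|A\cap B|\le s-1$, the number of these pairs is $s^2-c-\binom c2\ge s^2-\binom s2=s+(s-1)+\dots+1$. Altogether, $\mu\ge\binom{a+1}2$.
\end{proof}

\begin{proof}[\bf Proof of the case $k>r+1$ of Theorem \ref{main}]
We show that
\begin{equation}\label{out}
|\cO|\le f_k(m)+\lambda\mu.
\end{equation}
Together with \eqref{in}, this gives $|N(U\cup W)|\le\binom kr+f_k(m)=f_k(|U\cup W|)$, contradicting Lemma \ref{minimal}\,\textbf{(i)}.

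If $m=0$, then $\cO$ is empty. So let $m>0$, and let $a\ge r-1$ be the smallest integer with $|\cO|\le m\binom a{r-1}$. We claim that
\begin{equation}\label{two}
k\binom a{r-1}\le\binom kr\qquad\text{and}\qquad\lambda\mu\ge(r-1)\binom{a+1}r.
\end{equation}
If $a=r-1$, these read $k\le\binom kr$ and $\lambda\mu\ge r-1$. The first is clear, and the second follows from Lemma \ref{tails}\,\textbf{(iii)}. If $a\ge r$, then Lemma \ref{outside} applies. Using $\binom{2x}i\ge2^i\binom xi$ and $2^i\ge i+1$, we obtain
\[\binom kr=\frac kr\binom{k-1}{r-1}\ge\frac kr\,2^{r-1}\binom a{r-1}\ge k\binom a{r-1}\]
and
\[\lambda\mu\ge\frac{2^{r-2}\binom{a-1}{r-2}\binom{a+1}2}{\binom r2}=2^{r-2}\binom{a+1}r\ge(r-1)\binom{a+1}r.\]
This proves \eqref{two}.

Let $b$ be the remainder of $m$ modulo $k$. The first inequality of \eqref{two} gives
\[|\cO|-f_k(m)\le b\binom a{r-1}-\binom br=\sum_{i=0}^{b-1}\left[\binom a{r-1}-\binom i{r-1}\right].\]
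The terms are nonnegative for $i<a$ and nonpositive for $i\ge a$. So the sum is at most $a\binom a{r-1}-\binom ar=(r-1)\binom{a+1}r$, which is at most $\lambda\mu$ by the second inequality of \eqref{two}. This proves \eqref{out} and the theorem.
\end{proof}

\end{document}
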